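\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}
\newcommand{\ii}{{\rm i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Sign and size of the magnetic flux induced in the bosonic vacuum by a cosmic string of arbitrary cross section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A charged spin-0 field is quantized outside a straight cosmic string of arbitrary smooth cross section. The Robin coefficient is any measurable function on the contour of the section that is bounded from below. We prove that, whenever the vacuum is stable, the induced magnetic flux is finite in every dimension and the induced magnetic field has one sign everywhere, even if there are bound states. The magnitude of the field at each point is monotone and logarithmically convex in the Robin coefficient, so it is least for the Dirichlet condition. In two and three spatial dimensions the flux is shown to diverge when the lowest bound state reaches zero energy. For a thick string the flux decays exponentially, and the exponent is the particle mass times the length of the shortest loop around the core. For a circular string we derive an exact expression for the flux, with no restriction on how fast the boundary parameter varies with the angle.
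\end{abstract}

\section{Introduction}

A gauge flux acts on charged quantum matter even if the matter never enters the region containing it \cite{AB}. In field theory this action extends to the ground state: a current circulates in the vacuum around the excluded region and generates a magnetic field. Its size depends on the shape of the region and on the boundary condition at its edge, and neither is usually known in detail. One would therefore like to know which properties of the effect are common to all shapes and all admissible conditions.

A standard example of such a region is the core of a cosmic string \cite{VS}. It carries a gauge flux, and its tension makes the surrounding space conical. The magnetic flux induced in the vacuum of spin-0 matter by a string with a circular core was studied by Sitenko, Gorkavenko and Tsarenkova \cite{SGT}. They identified the Robin condition with a position-dependent parameter as the general condition of impenetrability, and derived an expression for the flux under the assumption that this parameter varies slowly. For a constant parameter they found numerically that the flux keeps its sign and grows in magnitude on the way from the Dirichlet to the Neumann condition. For conditions admitting bound states they found infinite peaks and changes of sign.

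Our purpose is to treat the problem without rotational symmetry, slow variation, or numerical evaluation. We allow any smooth cross section and any dependence of the Robin coefficient on the point of its contour, keeping translational invariance along the string. The main result is that, throughout the range where the vacuum is stable, the induced field has a definite sign and obeys the pointwise inequalities \eqref{mono}--\eqref{pos}. The reason is topological: the field is a limit of sums, with positive weights, over closed curves without self-intersections, and such a curve winds around the core at most once. The inequalities determine the behavior of the flux for a thick string and at the threshold of stability. They also show that the thin-string asymptotics of the total flux stated in \cite{SGT} needs correction in more than three spatial dimensions.

Section 2 sets up the problem and reviews earlier results. Section 3 gives a bound on the current, from which the finiteness of the flux follows. The inequalities are proved in Section 4. The exact expression for a circular string is derived in Section 5, the limiting cases are treated in Section 6, and Section 7 collects the conclusions. The continuum limit of the lattice used in Section 4 is justified in the Appendix.

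\section{Definitions and preliminaries}

Space outside the core has dimension $d\geq2$ and squared length element
\begin{equation}
dr^2+\nu^{-2}r^2d\varphi^2+d\mathbf z_{d-2}^2 ,
\end{equation}
where $\nu>0$ is fixed by the string tension and $\hbar=c=1$. Matter of mass $m>0$ occupies $\Sigma\times\mathbb R^{d-2}$. Here $\Sigma$ is the part of the cone outside a smooth simple closed curve $\partial\Sigma$ encircling the apex, and its area element is $d\sigma$.

The function $r^\nu e^{\ii\varphi}$ maps the cone conformally onto the plane. Composing it with the Riemann map of the exterior domain, we obtain coordinates $t>0$ and $\alpha$ (mod $2\pi$) in which the metric of $\Sigma$ is
\begin{equation}
\rho(t,\alpha)\,(dt^2+d\alpha^2).
\end{equation}
The factor $\rho$ is smooth up to $t=0$, and the ratios of any two of $\rho$, $r^2$, $e^{2t/\nu}$ are bounded. For a circular core of radius $r_0$ one has $t=\nu\ln(r/r_0)$ and $\alpha=\varphi$. We choose the gauge
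\begin{equation}
\nabla_t=\partial_t,\qquad \nabla_\alpha=\partial_\alpha-\ii F,
\end{equation}
where $F\in[0,1)$ is the fractional part of the string flux in units of the flux quantum.

The boundary condition is $(\mathbf n\cdot\nabla-h)\psi=0$, with the unit normal $\mathbf n$ pointing into $\Sigma$. The coefficient $h$ is a measurable function on $\partial\Sigma$, bounded from below. It may take the value $+\infty$, which means the Dirichlet condition on that part of the contour. For a circular core the parameter $\theta$ of \cite{SGT} is given by $\cot\theta=-r_0h$. The transverse operator $H$ is the self-adjoint operator of the closed quadratic form
\begin{equation}\label{form}
Q[\psi]=\int_\Sigma d\sigma\,\bigl(|\nabla\psi|^2+U|\psi|^2\bigr)+\oint_{\partial\Sigma}dl\,h|\psi|^2 .
\end{equation}
In the physical problem $U=0$. As tools of the proof we admit a bounded potential $U\geq0$ and also Dirichlet walls, that is, $U=\infty$ outside a subdomain $\Sigma'$ bounded by one or two smooth curves encircling the apex.

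Let $\kappa\geq0$ be the least number such that $H\geq-\kappa^2$ at $U=0$. We call the vacuum stable if
\begin{equation}\label{stab}
m>\kappa ,
\end{equation}
which means that the lowest one-particle energy $E_0=\sqrt{m^2-\kappa^2}$ is real and positive. For $h\geq0$ one has $\kappa=0$, while $\kappa>0$ signals bound states. Condition \eqref{stab} is assumed for every configuration considered below.

For $q>\kappa$ let $G_q(x,y)$ be the kernel of $(H+q^2)^{-1}$. Near any point of $\Sigma$ the vector potential can be gauged away. In this local gauge the equation for $G_q$ has real coefficients and a real source. Hence $\im G_q$ solves the homogeneous equation in each argument and has no singularity at $x=y$, and we can define
\begin{equation}\label{J}
\mathbf J(x;q)=2\,\partial_x\im G_q(x,y)\big|_{y=x}.
\end{equation}
For smooth $U$ this current is conserved, because $\im G_q$ is antisymmetric. It vanishes on Dirichlet walls, and we set it to zero beyond them.

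The vacuum current is the mode sum $\mathbf j=\sum E^{-1}\im(\psi^*\nabla\psi)$, defined by point splitting. Writing $(2E)^{-1}=\int dp_0\,[2\pi(E^2+p_0^2)]^{-1}$ and combining $p_0$ with the longitudinal momenta, we get
\begin{equation}\label{j}
\mathbf j(x)=\int\frac{d^{d-1}p}{(2\pi)^{d-1}}\,\mathbf J\bigl(x;\sqrt{m^2+p^2}\bigr)
=c_d\int_m^\infty dq\,q\,(q^2-m^2)^{(d-3)/2}\,\mathbf J(x;q),
\end{equation}
where $c_d=2(4\pi)^{(1-d)/2}/\Gamma(\frac{d-1}{2})$. The induced magnetic field $B_I$ is directed along the string. It vanishes at infinity and obeys the Maxwell equations $\partial_tB_I=-ej_\alpha$, $\partial_\alpha B_I=ej_t$, where $e$ is the electromagnetic coupling.

Complex conjugation takes $F$ to $-F$ (mod 1) and reverses the current, so the current vanishes at $F=0$ and $F=1/2$. We exclude these two values and introduce
\begin{equation}\label{beta}
\beta(x;q)=-\frac1{\sin2\pi F}\int_t^\infty dt'\,J_\alpha(t',\alpha;q),\qquad
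\B(x)=\int\frac{d^{d-1}p}{(2\pi)^{d-1}}\,\beta\bigl(x;\sqrt{m^2+p^2}\bigr).
\end{equation}
The field and its total flux are then
\begin{equation}\label{flux}
B_I(x)=-e\sin(2\pi F)\,\B(x),\qquad \Phi_I=\int_\Sigma d\sigma\,B_I .
\end{equation}
For a conserved current, $\beta$ is proportional to the stream function and does not depend on the conformal coordinates used to compute it.

For a string of zero thickness the induced current and field were found in \cite{SB,SV}. The current outside a circular core with a constant Robin coefficient was obtained in \cite{BBSH}, where condition \eqref{stab} is also imposed. The flux at $\nu=1$ was computed numerically for the Dirichlet condition in \cite{GIS} and for the Neumann condition in \cite{GGST}, where the latter was observed to exceed the former. The case of general $\nu$ and $\theta$ is the subject of \cite{SGT}. Later work treats the current on both sides of a cylindrical shell \cite{shell}, modified dispersion laws \cite{BM}, and the vacuum energy \cite{G26}. All these calculations separate variables in a rotationally symmetric geometry. We know of no proof of the sign or the monotonicity of the flux for the Robin family even in that geometry.

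\section{Bound on the current and finiteness of the flux}

Let $\ell(x)$ be the infimum of the lengths of noncontractible loops in $\Sigma$ through $x$, and let $\ell=\inf_x\ell(x)>0$. Such a loop either stays farther than $r/2$ from the apex, where $r$ is the radial coordinate of $x$, or travels at least $r/2$ inwards and back. Therefore
\begin{equation}\label{ellx}
\ell(x)\geq r\min(1,\pi/\nu).
\end{equation}
Fix $0<\varepsilon<\ell$ and $q_0>\kappa$, and let $q\geq q_0$. In this section the constants $C$ depend only on $\Sigma$, $F$, $\varepsilon$, $q_0$, $q_0-\kappa$ and a lower bound of $h$. In particular, they do not depend on $U$. One may replace $\kappa$ by any larger number below $q_0$.

We use the finite propagation speed method of \cite{CGT}, starting from
\begin{equation}\label{wave}
(H+q^2)^{-1}=q^{-1}\int_0^\infty d\tau\,e^{-q\tau}\cos(\tau\sqrt H).
\end{equation}
Waves propagate with unit speed whatever $h$ and $U$ are. Indeed, the corresponding terms of \eqref{form} are unchanged by conjugation with exponential weights, so the Davies--Gaffney criterion \cite{CS} applies. On the universal cover of $\Sigma$ the vector potential can be gauged away and the wave kernel is real. The kernel on $\Sigma$ is the sum of its images with phases $e^{2\pi\ii Fw}$, $w\in\mathbb Z$. For $\tau\leq\ell(x)-\varepsilon/2$ only $w=0$ contributes near the point $(x,x)$, so these values of $\tau$ drop out of \eqref{J}.

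Let $\Theta$ be a smooth step, rising from 0 to 1 on $[0,\varepsilon/2]$. In computing $\mathbf J(x;q)$ we may thus replace $G_q$ by the kernel of $f(H)$, where
\begin{equation}\label{f}
f(\lambda)=q^{-1}\int_0^\infty d\tau\,\Theta\bigl(\tau-\ell(x)+\varepsilon\bigr)\,e^{-q\tau}\cos(\tau\sqrt\lambda)
\end{equation}
and $\ell(x)$ is held fixed under differentiation. By the trace inequality there is a constant $c_0$, depending on $h$ only through its lower bound, such that $Q[\psi]+c_0\|\psi\|^2\geq\frac12(\|\nabla\psi\|^2+\|\psi\|^2)$. Using $|\cos(\tau\sqrt\lambda)|\leq e^{\kappa\tau}$ for $-\kappa^2\leq\lambda\leq1$, and six integrations by parts for $\lambda>1$, we find
\begin{equation}\label{fbound}
\sup_{\lambda\geq-\kappa^2}(\lambda+c_0)^3|f(\lambda)|\leq Cq^4e^{-(q-\kappa)(\ell(x)-\varepsilon)} .
\end{equation}
Put $S=(H+c_0)^{-1}$ and write $f(H)=S^2\,[(H+c_0)^3f(H)]\,S$. Then
\begin{equation}\label{Jbound}
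|\mathbf J(x;q)|\leq Cq^4\,\omega_0(x)\,\omega_1(x)\,e^{-(q-\kappa)(\ell(x)-\varepsilon)},
\end{equation}
where $\omega_0(x)=\|S(x,\cdot)\|$ and $\omega_1(x)=\|\nabla_xS^2(x,\cdot)\|$ are norms in $L^2(\Sigma)$.

By the diamagnetic inequality \cite{Ouh}, $|S(x,y)|$ is at most the corresponding kernel for $F=0$, $U=0$ and $h$ equal to its constant lower bound. That resolvent maps $L^2$ into the Sobolev space $W^{2,2}\subset L^\infty$, so $\omega_0\leq C$. To bound $\omega_1$, take a Lipschitz cutoff $\zeta$ that equals 1 on a ball of radius 1 and vanishes outside the concentric ball of radius 2. The balls may meet $\partial\Sigma$. We apply the identity
\begin{equation*}
Q[\zeta\psi]+c_0\|\zeta\psi\|^2=\operatorname{Re}\,\bigl(\zeta\psi,\zeta(H+c_0)\psi\bigr)+\bigl\||\partial\zeta|\psi\bigr\|^2
\end{equation*}
to $\psi=S^2\psi_k$ and sum over an orthonormal basis $\psi_k$. The right-hand side is controlled by the Hilbert--Schmidt norms of $\zeta S$, $\zeta S^2$ and $|\partial\zeta|S^2$, which are bounded because $\omega_0$ is. Hence the integral of $\omega_1^2$ over any unit ball is at most $C$. At $U=0$, interior regularity also bounds $\omega_1$ pointwise away from $\partial\Sigma$, so $\beta$ and $\B$ are continuous in $\Sigma$.

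Since $\int_0^t\rho\,dt'\leq C\rho$, relations \eqref{beta}, \eqref{ellx} and \eqref{Jbound} give
\begin{equation}\label{L1}
\int_\Sigma d\sigma\,|\beta(x;q)|\leq C\int_\Sigma d\sigma\,r\,|\mathbf J(x;q)|\leq Cq^4e^{-(q-\kappa)(\ell-\varepsilon)} .
\end{equation}
Thus \emph{the flux $\Phi_I$ is finite in every dimension whenever the vacuum is stable}. The integrals defining it converge absolutely.

The uniformity of \eqref{Jbound} also lets us take three limits:
\begin{itemize}
\item[(a)] a Dirichlet wall at $t=L$ is removed, $L\to\infty$;
\item[(b)] $h$ is approximated by $\min(h,k)$, $k\to\infty$;\footnote{For any $q_1>\kappa$ the approximating operators are $\geq-q_1^2$ at large $k$. Otherwise there are $\psi_k$, normalized in $W^{1,2}$, with $Q_k[\psi_k]+q_1^2\|\psi_k\|^2\leq0$. A weak limit obeys the same inequality with $Q$ and so is zero. By compactness of the trace map the boundary values then tend to zero in $L^2(\partial\Sigma)$, which contradicts the inequality for $\psi_k$.}
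\item[(c)] Dirichlet walls are approximated by $U=k$ outside $\Sigma'$, $k\to\infty$.
\end{itemize}
In each case the forms converge monotonically, so the resolvents converge strongly \cite{Sim}. Near a point where the potential eventually stays fixed, $\im G_q$ solves a fixed elliptic equation in both arguments. Interior estimates then express $\mathbf J(x)$ through matrix elements of the resolvent between fixed square-integrable functions, and so $\mathbf J(x)$ converges. Outside $\Sigma'$ in case (c), $\omega_0\to0$ locally in $L^2$, because $|S|$ is dominated by the kernels with $F=0$ and the same $U$, which decrease to zero there. By \eqref{Jbound}, $\mathbf J$ is uniformly bounded in $L^2$ and has uniformly exponential tails. Hence $r\mathbf J$, and with it $\beta$, converges in $L^1(\Sigma)$ in all three cases.

\section{Induced vacuum magnetic field: sign and comparison}

In the coordinates $(t,\alpha)$ the geometry enters only through two potentials:
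\begin{equation}\label{cyl}
Q[\psi]+q^2\|\psi\|^2=\int dt\,d\alpha\,\bigl(|\partial_t\psi|^2+|\nabla_\alpha\psi|^2+V|\psi|^2\bigr)+\int d\alpha\,\eta\,|\psi(0,\alpha)|^2,
\end{equation}
with $V=(q^2+U)\rho$ and $\eta=h\sqrt\rho$. The kernel $G_q$ is the Green's function of this form on a flat cylinder.

We need one solvable case. Let $V$ depend on $t$ only, with Dirichlet or Neumann conditions at the ends. Let $-\partial_t^2+V$ have real normalized eigenfunctions $\chi_j(t)$ and eigenvalues $k_j^2>0$. In the local gauge,
\begin{equation*}
G_q=\sum_j\frac{\chi_j(t)\chi_j(t')}{2k_j}\sum_{w\in\mathbb Z}e^{2\pi\ii Fw}\,e^{-k_j|\alpha-\alpha'+2\pi w|},
\end{equation*}
and summation over $w$ gives
\begin{equation}\label{sep}
J_\alpha=-\sin(2\pi F)\sum_j\frac{\chi_j^2(t)}{\cosh2\pi k_j-\cos2\pi F}.
\end{equation}

For the general case, first let $h$ and $U$ be bounded and put a Dirichlet wall at $t=L$, a multiple of $2\pi$. Take a smooth test function $g\geq0$ with compact support in $0<t<L$, and set $a(t,\alpha)=\int_0^tg(t',\alpha)\,dt'$. Divide the cylinder into square cells of side $\delta=2\pi/N$, $N\geq3$, and place a lattice site at the center of each. Define a Hermitian matrix $M(s)$ by the form
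\begin{multline}\label{M}
\sum|\psi(t+\delta,\alpha)-\psi(t,\alpha)|^2+\sum\bigl|e^{-\ii\delta[F+sa(t,\alpha)]}\psi(t,\alpha+\delta)-\psi(t,\alpha)\bigr|^2\\
+\delta^2\sum V|\psi|^2+\delta\sum_{t=\delta/2}\eta|\psi|^2+2\sum_{t=L-\delta/2}|\psi|^2 .
\end{multline}
The first two sums run over the links, and $V$ and $\eta$ stand for their cell averages. In the Appendix we show that $M=M(0)$ is positive definite at large $N$ and that
\begin{equation}\label{limit}
\sin(2\pi F)\int dt\,d\alpha\,g\beta=-\int dt\,d\alpha\,aJ_\alpha=\lim_{N\to\infty}\partial_s\ln\det M(s)\big|_{s=0}.
\end{equation}

We expand the determinant over permutations and decompose each permutation into cycles. Expansions of this kind underlie the spanning-forest formula of Forman and Kenyon \cite{For,Ken}, which was applied in \cite{Ken,Ken2} to the dependence of such determinants on the holonomy around a cylinder. Fixed points and transpositions do not depend on $s$. A longer cycle is a simple closed lattice curve $\gamma$, and its two orientations together contribute $-2\cos\vartheta_\gamma$, where $\vartheta_\gamma$ is the phase accumulated along $\gamma$. The remaining cycles sum to $\det M_\gamma$, where $M_\gamma$ is $M$ with the rows and columns of the sites of $\gamma$ deleted. Consequently,
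\begin{equation}
\partial_s\det M=2\sum_\gamma(\partial_s\vartheta_\gamma)\,\sin\vartheta_\gamma\,\det M_\gamma .
\end{equation}
At $s=0$ a contractible curve has $\vartheta_\gamma=0$ and drops out. A noncontractible simple curve winds exactly once, so $\vartheta_\gamma=2\pi F$ when it is oriented along increasing $\alpha$. We arrive at the representation
\begin{equation}\label{rep}
\int dt\,d\alpha\,g\beta=2\lim_{N\to\infty}\sum_{\gamma\ \text{noncontractible}}a_\gamma w_\gamma,\qquad w_\gamma=\frac{\det M_\gamma}{\det M},
\end{equation}
where $a_\gamma=\partial_s\vartheta_\gamma$ is the lattice circulation of $a\,d\alpha$ along $\gamma$. By the discrete Stokes formula, $a_\gamma$ equals the circulation along the first row plus the sum of $\delta[a(t+\delta,\alpha)-a(t,\alpha)]$ over the plaquettes between that row and $\gamma$. Since $g\geq0$, we have $a_\gamma\geq0$.

Ratios such as $w_\gamma$ are familiar as weights of loop-erased walks \cite{LL}. One has $w_\gamma=1/\det Z_\gamma$, where $Z_\gamma$ is the Schur complement of $M_\gamma$ in $M$:
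\begin{equation}\label{schur}
(\xi,Z_\gamma\xi)=\min\bigl\{(\psi,M\psi):\ \psi|_\gamma=\xi\bigr\}.
\end{equation}
This formula shows that $Z_\gamma$ is positive definite, and that it is nondecreasing and concave as a function of $M$. The function $\ln\det$ is increasing and concave on positive matrices. Therefore $w_\gamma$ is positive, nonincreasing and logarithmically convex in $(V,\eta)$. The sum in \eqref{rep} is then nonnegative and nonincreasing, and it is logarithmically convex by H\"older's inequality.

The dependence on $F$ follows from the same expansion with $a\equiv1$:
\begin{equation}\label{dF}
\partial_F\ln\det M=4\pi\sin(2\pi F)\sum_{\gamma'\ \text{noncontractible}}w_{\gamma'} .
\end{equation}
Let $0<F<1/2$. Then $\det M$ cannot decrease as $F$ grows, so $M$ stays positive definite. The right-hand side of \eqref{dF} does not increase when the diagonal entries of $M$ on a curve $\gamma$ are raised. Sending them to infinity gives $\partial_F\ln\det M_\gamma\leq\partial_F\ln\det M$, that is, $\partial_Fw_\gamma\leq0$.

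All these inequalities survive the limit $N\to\infty$, and then the limits (a), (b), (c) of Section 3, taken in this order. Since $g\geq0$ is arbitrary, they hold for $\beta$ itself. In particular,
\begin{equation}\label{betamono}
\beta(x;q)\geq0,\qquad \beta\ \text{is nonincreasing in } h,\ U \text{ and } q .
\end{equation}
Integrating over $p$ in \eqref{beta}, we obtain the following at every point of $\Sigma$, for every cross section, every $\nu>0$ and every $d\geq2$:
\begin{align}
&\B[h',m']\leq\B[h,m] &&\text{if } h'\geq h,\ m'\geq m,\label{mono}\\
&\B[(1-s)h+sh']\leq\B[h]^{1-s}\,\B[h']^{s} &&\text{if } 0<s<1,\label{convex}\\
&\B[F']\leq\B[F] &&\text{if } 0<F\leq F'<\tfrac12,\label{Fmono}\\
&\B^{\rm Dir}[\Sigma']\leq\B^{\rm Dir}[\Sigma] &&\text{if } \Sigma'\subset\Sigma .\label{domain}
\end{align}
Only the arguments that change are displayed. In \eqref{domain}, $\Sigma'$ is the exterior of a larger core, both cores carry the Dirichlet condition, and the point lies in $\Sigma'$. Moreover, the field vanishes nowhere:
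\begin{equation}\label{pos}
\B(x)>0 .
\end{equation}

To prove \eqref{pos}, take an analytic simple closed curve of length $\ell'$ that encircles the core in $\Sigma$, and parametrize it at constant speed by an angle $\alpha'$. Analytic continuation gives conformal coordinates $(t',\alpha')$ in a strip $|t'|<t_0$ around the curve, with $t'$ increasing outwards. For small $t_0$ the conformal factor satisfies $\rho'\leq\rho_1=[(\ell'+\varepsilon)/2\pi]^2$. Put Dirichlet walls at the edges of the strip and take $U=q^2(\rho_1/\rho'-1)\geq0$ inside it. By \eqref{betamono} this can only lower $\beta$. Now $V=q^2\rho_1$ is constant, so \eqref{sep} applies, with $k_1^2=q^2\rho_1+(\pi/2t_0)^2$. Keeping only the term $j=1$, we find for the original problem
\begin{equation}\label{lower}
\beta(x;q)\geq\tfrac14\,e^{-\pi^2/t_0}\,e^{-q(\ell'+\varepsilon)}\qquad\text{for } -t_0<t'\leq0 .
\end{equation}
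Every point of $\Sigma$ lies on an analytic curve $t={\rm const}$, so \eqref{pos} follows.

Since $B_I$ has one sign, inequalities \eqref{mono}, \eqref{convex} and \eqref{domain} hold for $|\Phi_I|$ as well. In particular, for every $h\geq0$, including mixed conditions, the flux lies between its Dirichlet and Neumann values:
\begin{equation}\label{DN}
0<|\Phi_I^{\rm Dir}|\leq|\Phi_I[h]|\leq|\Phi_I^{\rm Neu}| .
\end{equation}
The lower bound holds for every stable $h$. By \eqref{Fmono}, $|\Phi_I|$ decreases strictly with $F$ in the stable part of the interval $1/4\leq F<1/2$. A maximum in $F$ can therefore occur only at $F\leq1/4$ or, by symmetry, at $F\geq3/4$.

\section{Induced vacuum magnetic flux: analytic expressions}

Let the core be a circle of radius $r_0$, and let $\cot\theta(\varphi)$ be any bounded measurable function. Exchanging the order of the radial integrations in \eqref{beta} and \eqref{flux}, we get
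\begin{equation}\label{PhiD}
\Phi_I=e\,c_d\,r_0^{3-d}\int_{mr_0}^\infty dv\,v\,(v^2-m^2r_0^2)^{(d-3)/2}\,\D(v),
\end{equation}
where
\begin{equation}\label{D}
\D(v)=\frac12\int_0^{2\pi}d\varphi\int_1^\infty du\,(u-u^{-1})\,J_\varphi(r_0u,\varphi;v/r_0).
\end{equation}

For the Dirichlet condition \eqref{sep} applies, with $V=v^2u^2/\nu^2$ and $u=e^{t/\nu}$. The eigenfunctions are proportional to the Macdonald functions $K_{\ii\mu_j}(vu)$, and $k_j=\mu_j/\nu$, where $\mu_j(v)$ are the positive roots of $K_{\ii\mu}(v)=0$. The Hellmann--Feynman formula gives $\int dt\,u^2\chi_j^2=\mu_j\mu_j'/v$, and hence
\begin{equation}\label{DDir}
\D^{\rm Dir}(v)=-\frac\pi\nu\,\sin(2\pi F)\sum_{j=1}^\infty\frac{\mu_j(v)\mu_j'(v)/v-1}{\cosh[2\pi\mu_j(v)/\nu]-\cos2\pi F}.
\end{equation}
All terms of the sum are positive. It is the Euclidean counterpart of Watson's series in diffraction theory \cite{Wat}.

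For general $\theta(\varphi)$ we use the standard reduction of the resolvent to the boundary. With respect to the form \eqref{cyl}, every function splits orthogonally into a part vanishing at $r=r_0$ and a decaying solution $\sum_n\xi_n\Psi_n$ of the homogeneous equation, where
\begin{equation}
\Psi_n=e^{\ii n\varphi}\,\frac{K_{\nu_n}(vu)}{K_{\nu_n}(v)},\qquad \nu_n=\nu|n-F| .
\end{equation}
On the second part, integration by parts reduces the form to $(2\pi/\nu)\sum\xi_n^*T_{nn'}\xi_{n'}$, with
\begin{equation}\label{T}
T_{nn'}=\Lambda_n\delta_{nn'}-\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{-\ii(n-n')\varphi}\cot\theta(\varphi),\qquad
\Lambda_n=-\frac{vK'_{\nu_n}(v)}{K_{\nu_n}(v)}>\nu_n .
\end{equation}
For $v>\kappa r_0$ the matrix $T$ is positive and invertible. Inverting the form separately on the two parts, we obtain
\begin{equation}
G_q(x,y)=G_q^{\rm Dir}(x,y)+\frac\nu{2\pi}\sum_{n,n'}(T^{-1})_{nn'}\,\Psi_n(x)\Psi_{n'}^*(y).
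\end{equation}
The angular integration in \eqref{D} selects the terms with $n=n'$, and we find
\begin{equation}\label{exact}
\D(v)=\D^{\rm Dir}(v)+\sum_{n\in\mathbb Z}\nu(n-F)\,(T^{-1})_{nn}\int_1^\infty du\,(u-u^{-1})\,\frac{K^2_{\nu_n}(vu)}{K^2_{\nu_n}(v)} .
\end{equation}
The series converges absolutely. Indeed, $T$ dominates a positive multiple of ${\rm diag}(1+|n|)$, so $(T^{-1})_{nn}=O(1/|n|)$. The integral is $O(n^{-2})$, because $K_{\nu_n}(vu)\leq u^{-\nu_n}K_{\nu_n}(v)$.

Equations \eqref{PhiD}, \eqref{DDir} and \eqref{exact} give the flux exactly, for an arbitrary angular dependence of $\theta$. For constant $\theta$ the matrix $T$ is diagonal, and the Wronskian of the modified Bessel functions shows that the dependence on $\theta$ agrees with Eq.~(71) of \cite{SGT}. For variable $\theta$ that equation amounts to replacing $(T^{-1})_{nn}$ by the angular average of $[\Lambda_n-\cot\theta(\varphi)]^{-1}$. This replacement is correct only to first order in the variation. For example, if $\cot\theta=s\cos k\varphi$, the coefficient of $s^2$ in $(T^{-1})_{nn}$ is $\frac14\Lambda_n^{-2}(\Lambda_{n+k}^{-1}+\Lambda_{n-k}^{-1})$, whereas the average gives $\frac12\Lambda_n^{-3}$.

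The effect of a variation has a definite sign. Let $h(\varphi)$ be continuous, with mean value $\bar h$, and let $h_k$ be its average over rotations by multiples of $2\pi/k$. Averaging does not increase $\kappa$, and $h_k\to\bar h$ uniformly. Convexity, rotational invariance and monotonicity give $|\Phi_I[h]|\geq|\Phi_I[h_k]|\geq|\Phi_I[\bar h+\varepsilon]|$ at large $k$. Letting $\varepsilon\to0$ in \eqref{exact}, and using monotone convergence in \eqref{PhiD}, we get
\begin{equation}\label{jensen}
|\Phi_I[h]|\geq|\Phi_I[\bar h]| .
\end{equation}

\section{Induced vacuum magnetic flux: limiting cases}

We begin with a string that is thick compared with the Compton wavelength, that is, $m\to\infty$ at fixed $\Sigma$ and $h$. Bound \eqref{L1} gives $\limsup m^{-1}\ln|\Phi_I|\leq-\ell+\varepsilon$. Since $\beta\geq0$ everywhere, integration of \eqref{lower} over the half-strip gives $\liminf m^{-1}\ln|\Phi_I|\geq-\ell'-\varepsilon$. The length $\ell'$ can be taken arbitrarily close to $\ell$: put a nearly shortest noncontractible loop in general position, extract a simple noncontractible subloop, and approximate it by an analytic curve. Therefore
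\begin{equation}\label{thick}
\lim_{m\to\infty}m^{-1}\ln|\Phi_I|=-\ell ,
\end{equation}
independently of $d$, $F$ and the boundary condition. At $\nu=1$, $\ell$ is the perimeter of the convex hull of the cross section. For a circular core the exponent is $-2\pi mr_0/\nu$. By comparison, the two pieces into which the flux is split in \cite{SGT} each decay at $\nu=1$ only as $e^{-2mr_0}$, up to powers. They cancel to exponential accuracy.

Next, let $\kappa>0$ and let $m$ decrease to $\kappa$. The negative spectrum of $H$ is discrete, and the eigenfunctions decay exponentially. Let $P$ be the projector onto the lowest level, and let $\mathbf J_P$ and $\beta_P$ be obtained by substituting its kernel into \eqref{J} and \eqref{beta}. Put $\Delta=q^2-\kappa^2$. Comparison of \eqref{wave} with \eqref{f} gives $|f(-\kappa^2)-\Delta^{-1}|\leq\ell(x)/q$, where $\ell(x)=O(r)$. The contribution of $f(H)(1-P)$ obeys \eqref{Jbound} with a smaller value of $\kappa$. Hence, as $q\to\kappa$,
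\begin{equation}\label{pole}
\beta=\Delta^{-1}\beta_P+O(1)\quad\text{in } L^1(\Sigma),
\end{equation}
and $\beta_P\geq0$ by \eqref{betamono}.

We claim that $A=\int d\sigma\,\beta_P$ is strictly positive, without assuming that the level is simple. Suppose $A=0$, and add the potential $U=s\Delta W$, where $s>0$ is small and $W\geq0$ is smooth and supported in a small disc. By \eqref{betamono} and \eqref{pole}, the product of $\Delta$ and $\beta[U]$ tends to zero in $L^1$. So the product of $\Delta$ and the current tends to zero as a distribution. On the other hand, $\Delta(H+q^2)^{-1}\to P$ in norm, and the Neumann series gives
\begin{equation*}
\Delta\,(H+s\Delta W+q^2)^{-1}\to(1+sPW)^{-1}P .
\end{equation*}
Outside the disc the currents converge too, by interior regularity. Thus $(1+sPW)^{-1}P$ carries no current there, and differentiation in $s$ shows the same for $PWP$. Shrink the disc to a point $y$ with $P(y,y)>0$. Then the nonzero eigenfunction $\psi=P(\cdot,y)$ has $\im(\psi^*\nabla\psi)=0$. On the universal cover, with the vector potential gauged away, $\psi$ has constant phase on an open set, and by analyticity it is a constant times a real function. Its monodromy $e^{-2\pi\ii F}$ must then be real, which is excluded. So $A>0$.

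Inserting \eqref{pole} into \eqref{beta} and \eqref{flux}, we obtain, as $E_0\to0$,
\begin{equation}\label{thr}
\Phi_I\big|_{d=2}=-\frac{eA\sin2\pi F}{2E_0}+O(1),\qquad
\Phi_I\big|_{d=3}=-\frac{eA\sin2\pi F}{2\pi}\,\ln\frac{\kappa}{E_0}+O(1).
\end{equation}
For $d\geq4$ the pole is integrable and the flux has a finite limit.

Finally, consider a thin circular string at $d>3$ with constant $\cot\theta<\min_n\nu_n$, so that there are no bound states. By \eqref{exact}, $\D(v)$ is meromorphic in $\cot\theta$. It has a pole at the least of the $\Lambda_n$, which is attained at a single $n$, because $\Lambda_n$ increases strictly with $\nu_n$ and $F\neq1/2$. So $\D(v)$ is not constant in $\cot\theta$. Being monotone by \eqref{betamono}, it is strictly monotone. For two different values $\theta_1$ and $\theta_2$, monotone convergence in \eqref{PhiD} gives
\begin{equation}\label{thin}
\lim_{r_0\to0}r_0^{d-3}\,\bigl|\Phi_I[\theta_1]-\Phi_I[\theta_2]\bigr|=|e|\,c_d\int_0^\infty dv\,v^{d-2}\,\bigl|\D(v;\theta_1)-\D(v;\theta_2)\bigr|>0 .
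\end{equation}
The coefficient of $r_0^{3-d}$ thus depends on the boundary condition. The $\theta$-independent asymptotics in Eqs.~(54) and (58)--(60) of \cite{SGT} was derived for one piece of the flux and then carried over to the total flux, and \eqref{thin} shows that this last step fails at $d>3$. The $\theta$-dependent current does vanish as $r_0\to0$ at fixed $r$, but the region $r\sim r_0$ contributes to the flux at leading order. This agrees with the gap between the Dirichlet and Neumann values at $d=4$ in Table 1 of \cite{GGST}.

\section{Summary}

We have studied the vacuum of charged spin-0 matter outside a straight cosmic string, for any tension, any smooth cross section, any spatial dimension $d\geq2$, and any measurable Robin coefficient bounded from below on the contour. Whenever the vacuum is stable, the induced flux is finite, see \eqref{L1}, and the induced field has the sign of $-e\sin2\pi F$ at every point, see \eqref{pos}. Its magnitude does not increase with the Robin coefficient or the mass, and it is logarithmically convex in the Robin coefficient, see \eqref{mono} and \eqref{convex}. The minimality of the Dirichlet condition was seen numerically in \cite{SGT,GGST} for a circular core and a constant parameter. It is now established pointwise, for all shapes and all stable conditions.

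Bound states by themselves cause neither a divergence nor a change of sign. The peaks found in \cite{SGT} occur where the energy of a bound state vanishes. The peak at the largest value of $mr_0$ is the threshold $m=\kappa$, and \eqref{thr} gives its form for any shape. All other peaks and all changes of sign lie at $m\leq\kappa$, where the vacuum is not stable. For a given mass, the restriction needed on the boundary condition is therefore \eqref{stab}, which is weaker than $\cot\theta\leq0$. At $d=2,3$ the interval of masses with a finite flux cannot be extended through this threshold.

For a thick string the exponent of the flux is fixed by the shortest loop around the core, see \eqref{thick}. For a circular core the flux is given exactly by \eqref{PhiD}, \eqref{DDir} and \eqref{exact}, and a uniform Robin coefficient minimizes it at a given mean value, see \eqref{jensen}. At $d>3$ the dependence on the boundary condition persists in the leading term for a thin string, see \eqref{thin}.

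We have not treated a Robin coefficient that varies along the string. The problem then does not reduce to a surface, and a simple closed curve may wind around the core more than once, so the argument leading to \eqref{rep} does not apply. The subexponential factor in \eqref{thick} also remains to be found.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix. Continuum limit of the lattice determinant}

We prove \eqref{limit}. Its first equality is an exchange of the order of integration. For the second we work in $L^2(dt\,d\alpha)$ on $0<t<L$ and use the Schatten classes $\mathcal S_p$ \cite{TI}.

Let $G^0$ be the Green's operator of \eqref{cyl} at $V=\eta=0$, with the Dirichlet condition at $t=L$, and let $R=(G^0)^{1/2}$. The eigenfunctions and eigenvalues of $(G^0)^{-1}$ are
\begin{equation}
\psi_{jn}=\frac{\chi_j(t)e^{\ii n\alpha}}{\sqrt{2\pi}},\qquad \lambda_{jn}=k_j^2+(n-F)^2,
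\end{equation}
with $\chi_j=\sqrt{2/L}\,\cos k_jt$ and $k_j=(j-\frac12)\pi/L$. Since $\sum\lambda_{jn}^{-3/2}<\infty$, we have $R\in\mathcal S_3$. Let $\Pi$ be the restriction to $t=0$. The operator $\Pi R$ has one singular value for each $n$, with square $(2/L)\sum_j\lambda_{jn}^{-1}\leq C/(1+|n|)$, so $\Pi R\in\mathcal S_3$ as well. Then
\begin{equation}\label{X}
G_q=R(1+X)^{-1}R,\qquad X=RVR+(\Pi R)^\dagger\eta\,(\Pi R)\in\mathcal S_{3/2}.
\end{equation}
The operator $1+X$ is positive and invertible, because $X$ is compact and the form \eqref{cyl} is strictly positive for $q>\kappa$.

The operator $\nabla_\alpha R$ is bounded, so $a\nabla_\alpha(G_q-G^0)$ is of trace class. Its kernel is continuous inside the cylinder, as follows from the resolvent identity, the boundedness of $V$ and the logarithmic singularity of the Green's functions. Its trace is therefore the integral of the diagonal \cite{Bri}:
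\begin{equation}\label{trace}
\int dt\,d\alpha\,a\,(J_\alpha-J^0_\alpha)=2\im\Tr\bigl\{a\,\nabla_\alpha R\,[(1+X)^{-1}-1]\,R\bigr\},
\end{equation}
where $J^0_\alpha$ is the current of $G^0$, given by \eqref{sep}.

Identify lattice functions with functions constant on cells, and let $M^0(s)$ be the matrix \eqref{M} at $V=\eta=0$. The values of $\psi_{jn}$ at the sites, for $j\leq L/\delta$ and $|n-F|<N/2$, form an orthonormal eigenbasis of $\delta^{-2}M^0(0)$, with eigenvalues
\begin{equation}\label{lamN}
\lambda^N_{jn}=\frac4{\delta^2}\Bigl[\sin^2\frac{k_j\delta}2+\sin^2\frac{(n-F)\delta}2\Bigr]\geq\frac4{\pi^2}\,\lambda_{jn}.
\end{equation}
Let $R_N=[\delta^{-2}M^0(0)]^{-1/2}$, extended by zero on the orthogonal complement of the lattice functions. Let $\Pi_N$ be the restriction to the first row, let $a_N$ consist of the values of $a$ at the sites, and put
\begin{equation*}
\nabla_N\psi=\delta^{-1}\bigl[e^{-\ii\delta F}\psi(t,\alpha+\delta)-\psi(t,\alpha)\bigr].
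\end{equation*}
Define $X_N$ by \eqref{X} with $R_N$ and $\Pi_N$.

For fixed $j$ and $n$ the lattice eigenvalues and eigenfunctions converge to the continuum ones. By \eqref{lamN}, the tails of the two series used above are small uniformly in $N$. Hence $R_N\to R$ and $\Pi_NR_N\to\Pi R$ in $\mathcal S_3$, and $X_N\to X$ in $\mathcal S_{3/2}$. In particular $1+X_N$, and with it $M$, is positive definite at large $N$, and $\delta^2M^{-1}=R_N(1+X_N)^{-1}R_N$. Differentiation of \eqref{M} gives $-\partial_s\ln\det M=2\im\Tr(a_N\nabla_N\delta^2M^{-1})$ at $s=0$, so that
\begin{equation}\label{traceN}
-\partial_s\ln\frac{\det M(s)}{\det M^0(s)}\bigg|_{s=0}=2\im\Tr\bigl\{a_N\nabla_NR_N\,[(1+X_N)^{-1}-1]\,R_N\bigr\}.
\end{equation}
The factor $[(1+X_N)^{-1}-1]R_N$ converges in trace norm by H\"older's inequality. The factor $a_N\nabla_NR_N$ is uniformly bounded, since $\|\nabla_NR_N\|\leq1$. It converges on each $\psi_{jn}$, and hence strongly. So \eqref{traceN} converges to \eqref{trace}.

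It remains to treat $M^0$. Define $\xi_j>0$ by $\sinh(\xi_j/2)=\sin(k_j\delta/2)$. The logarithmic derivative with respect to $F$ of the identity
\begin{equation*}
\prod_{|n-F|<N/2}\bigl[2\cosh\xi_j-2\cos\bigl((n-F)\delta\bigr)\bigr]=2\cosh N\xi_j-2\cos2\pi F
\end{equation*}
performs the sum over $n$ in the trace, with the result
\begin{equation}\label{freeN}
\partial_s\ln\det M^0(s)\big|_{s=0}=\sin(2\pi F)\sum_{j\leq L/\delta}\frac{\delta^2\sum_{\rm sites}a\chi_j^2}{\cosh N\xi_j-\cos2\pi F}.
\end{equation}
Here $N\xi_j\to2\pi k_j$, and $N\xi_j/k_j$ is bounded below by a positive constant. By dominated convergence and \eqref{sep}, expression \eqref{freeN} tends to $-\int dt\,d\alpha\,aJ_\alpha^0$. Together with the convergence of \eqref{traceN}, this proves \eqref{limit}.

\end{document}
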